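\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathbb S_{++}}
\newcommand{\Hd}{\mathcal H^d}
\newcommand{\Per}{\mathcal P}
\newcommand{\M}{\mathfrak M}
\newcommand{\ones}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\blam}{\boldsymbol\lambda}
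\DeclareMathOperator{\lcm}{lcm}

\title{The Multi-homogeneous Perron--Frobenius Theorem\\ without Primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Perron--Frobenius theorem of Gautier, Tudisco and Hein gives the convergence of the power method for an order-preserving multi-homogeneous mapping which is a strict contraction, or which is nonexpansive and has a primitive Jacobian at a positive eigenvector. We describe the iterates without these assumptions. If the homogeneity matrix $A$ has bounded powers and a positive eigenvector exists, then the power method converges to a periodic orbit. For every other matrix $A$ this fails. The possible periods are governed by the smallest blocks of the product cone. If $A$ is primitive with spectral radius one and the smallest block has dimension $m$, they are exactly $1,2,\dots,\binom m{\lfloor m/2\rfloor}$, however large the other blocks are. If $A$ is instead irreducible with index of imprimitivity $h\ge2$, the largest period is asymptotic to $h\,2^{-h}\binom m{\lfloor m/2\rfloor}^h$ as $m\to\infty$. Convergence and the upper bounds persist when the other blocks are arbitrary solid normal cones in Banach spaces.
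\end{abstract}

\section{Introduction}
The classical Perron--Frobenius theorem makes two statements about the iterates of an irreducible nonnegative matrix. If the matrix is primitive, the normalized iterates converge to the positive eigenvector. If it is not, they converge to a periodic orbit whose length is at most the dimension. Both statements have counterparts for order-preserving homogeneous mappings of $\R^n_+$ with a positive eigenvector. Nussbaum \cite{Nus} proved convergence when the Jacobian at the eigenvector is primitive. Weller \cite{Wel} proved convergence to a periodic orbit in general, and Lemmens and Scheutzow \cite{LS} showed that the optimal bound on the period is
\[
N_n=\binom n{\lfloor n/2\rfloor},
\]
as conjectured by Gunawardena and Sparrow (see \cite{Gun}). Akian, Gaubert, Lemmens and Nussbaum \cite{AGLN} extended these results to polyhedral cones. More recent criteria for existence, uniqueness and convergence can be found in \cite{AGH,Lins1,Lins2}.

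Gautier, Tudisco and Hein \cite{GTH} proved a Perron--Frobenius theorem for mappings of $\R^{n_1}_+\times\dots\times\R^{n_d}_+$ whose degree of homogeneity is a nonnegative $d\times d$ matrix $A$; see \cite{Gau,GT} for products of other cones. Their convergence result, Theorem 7.1 of \cite{GTH}, corresponds to the first classical statement. It requires either $\rho(A)<1$, or a positive vector $\bb$ with $A^\top\bb=\bb$ together with a primitive Jacobian at a positive eigenvector.

Here we remove differentiability and primitivity, and we find the exact range of matrices $A$ for which the second classical statement holds: it consists of the matrices with bounded powers. We also find sharp bounds on the periods, and these differ greatly from what the homogeneous theory provides. If $A$ is irreducible and $A\bc=\bc$ with $\bc$ positive, the substitution $\bx_i\mapsto\bx_i^{1/c_i}$ turns the mapping into a homogeneous one, in the spirit of \cite{FGH}. Then \cite{LS} bounds the period by $N_{n_1+\dots+n_d}$, which is the best bound we know of in the literature. We show that for primitive $A$ the optimal bound is $N_{\min_i n_i}$. For instance, if $n_1=3$, $n_2=1000$ and all entries of $A$ equal $1/2$, the bound drops from more than $10^{300}$ to $3$.

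The reason is a rigidity property: on a limit set, any one block determines all the others isometrically. When $A$ is imprimitive, as it is for singular vectors of matrices, the limit interlaces several periodic orbits of a single homogeneous mapping of the smallest block. We then need to know which periods of such a mapping can occur together. For this we prove a Sperner-type inequality for two periodic orbits, which leads to an asymptotically sharp bound.

Section \ref{sec:not} fixes the notation. Section \ref{sec:conv} contains the main result, Theorem \ref{main}, and Section \ref{sec:per} the bounds on the periods, Theorem \ref{periods}. In Section \ref{sec:nec} we show that the assumption on $A$ is necessary, and in Section \ref{sec:cones} we treat other cones. Each of these four sections begins with its result and ends with the proof.

\section{Setting and notation}\label{sec:not}
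\subsection{Multi-homogeneous mappings}
Let $\K_+=\R^{n_1}_+\times\dots\times\R^{n_d}_+$, let $\K_{++}$ be its interior, and let $[d]=\{1,\dots,d\}$. The components $\bx_i\in\R^{n_i}$ of a vector $\bx$ are its \emph{blocks}. Inequalities, absolute values, $\ln$ and $\exp$ are taken entrywise. For $\bal\in\R^d_+$ and a nonnegative matrix $A$, put $\bal\otimes\bx=(\alpha_1\bx_1,\dots,\alpha_d\bx_d)$ and $(\bal^A)_i=\prod_j\alpha_j^{A_{ij}}$, with $0^0=1$.

Following \cite{GTH}, we let $\Hd$ be the set of continuous order-preserving mappings $F\colon\K_+\to\K_+$ such that $F(\K_{++})\subset\K_{++}$ and
\begin{equation}\label{homog}
F(\bal\otimes\bx)=\bal^A\otimes F(\bx)
\end{equation}
for all $\bal$ and $\bx$, where $A$ is a nonnegative matrix called the \emph{homogeneity matrix} of $F$. Zero rows of $A$, which are excluded in \cite{GTH}, do no harm here. A \emph{positive eigenvector} is a vector $\bu\in\K_{++}$ with $F(\bu)=\blam\otimes\bu$ for some $\blam\in\R^d_{++}$.

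Fix a monotonic norm on each $\R^{n_i}$, and let $\Sp$ be the set of vectors in $\K_{++}$ whose blocks have norm one. A \emph{power sequence} is a sequence given by $\bx^0\in\Sp$ and
\[
\bx^{k+1}_i=F_i(\bx^k)/\|F_i(\bx^k)\|\qquad(i\in[d],\ k\ge0).
\]
By \eqref{homog}, $\bx^k$ is the blockwise normalization of $F^k(\bx^0)$. We say that the sequence \emph{converges to a periodic orbit of period $P$} if $\bx^k-\by^k\to0$ for a power sequence $(\by^k)$ of least period $P$.

A block of dimension one is constant along power sequences and can be deleted, together with its row and column of $A$. We therefore assume throughout that $n_i\ge2$ for all $i$.

\subsection{Critical classes}
The graph of $A$ has an arc from $i$ to $j$ when $A_{ij}>0$. A strongly connected component $C$ is a \emph{critical class} if the principal submatrix $A_{CC}$ has spectral radius one. We call $A$ \emph{power bounded} if $\sup_k\|A^k\|<\infty$. We use the following standard facts \cite{BP,FS}.
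\begin{enumerate}
\item[(M1)] $A$ is power bounded if and only if $\rho(A)\le1$ and no path leads from one critical class to another.
\item[(M2)] If $\rho(A)\le1$ and $J\subset[d]$ omits an index of each critical class, then $\rho(A_{JJ})<1$.
\item[(M3)] Let $C$ be a critical class, and let $h$ be the index of imprimitivity of $B=A_{CC}$. Then $1$ is a simple eigenvalue of $B$, with positive left and right eigenvectors $\bb$ and $\bc$. There is a partition of $C$ into sets $C^r$, $r\in\Z_h$, with the following properties. If $\bc^r$ agrees with $\bc$ on $C^r$ and vanishes elsewhere, then $B\bc^r=\bc^{r+1}$. For every $\bw$, the sequence $B^{hk}\bw$ converges to a linear combination of the $\bc^r$. Any given index of $C$ may be placed in $C^0$.
\end{enumerate}
The matrices with $\rho(A)<1$, and those with $A^\top\bb\le\bb$ for a positive $\bb$, are power bounded. The idempotent matrix with rows $(1,0)$ and $(1,0)$ shows that there are others.

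\subsection{Preliminary results}
For $x,y\in\R^m$ let $t(x,y)=\max_l(x_l-y_l)$. This function satisfies the triangle inequality. Moreover $t(x,y)+t(y,x)\ge0$, with equality exactly when $x-y\in\R\ones$.

For $\bx\in\K_+$ and $\by\in\K_{++}$, let $\M(\bx/\by)\in\R^d_+$ have entries $\M_i(\bx/\by)=\max_l x_{i,l}/y_{i,l}$. For $\bx,\by\in\K_{++}$ define three vectors of $\R^d$ by
\begin{gather*}
\tau(\bx,\by)=\ln\M(\bx/\by),\\
\mu(\bx,\by)=\tau(\bx,\by)+\tau(\by,\bx),\qquad
\bar\mu(\bx,\by)=\max\{\tau(\bx,\by),\tau(\by,\bx)\}.
\end{gather*}
The entries of $\mu$ and $\bar\mu$ are the Hilbert and Thompson distances between the blocks, and $\tau_i(\bx,\by)=t(\ln\bx_i,\ln\by_i)$. A set of indices used as a subscript denotes restriction. As in \cite{GTH}, applying $F$ to $\bx\le\M(\bx/\by)\otimes\by$ gives
\begin{equation}\label{lip}
\delta(F(\bx),F(\by))\le A\,\delta(\bx,\by)\qquad\text{for }\delta\in\{\tau,\mu,\bar\mu\}.
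\end{equation}
All our examples come from a converse to \eqref{lip}, which adapts McShane's extension formula \cite{McS}.

\begin{lem}\label{ext}
Let $A$ be nonnegative, let $Z$ be a nonempty subset of a compact subset of $\K_{++}$, and let $\Phi\colon Z\to Z$ satisfy $\tau(\Phi(\bx),\Phi(\by))\le A\,\tau(\bx,\by)$ on $Z$. Then $\Phi$ extends to some $F\in\Hd$ with homogeneity matrix $A$.
\end{lem}
\begin{proof}
Put $F(\bx)=\inf_{\bz\in Z}\M(\bx/\bz)^A\otimes\Phi(\bz)$, the infimum being entrywise. Each term is order-preserving in $\bx$ and satisfies \eqref{homog}. By compactness, the terms are equicontinuous on bounded subsets of $\K_+$, and they are bounded away from zero at each $\bx\in\K_{++}$. Hence $F\in\Hd$. For $\bx\in Z$ every term is at least $\M(\Phi(\bx)/\Phi(\bz))\otimes\Phi(\bz)\ge\Phi(\bx)$, and the term with $\bz=\bx$ equals $\Phi(\bx)$.
\end{proof}

\section{Convergence to periodic orbits}\label{sec:conv}
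The periods of multi-homogeneous mappings will be expressed through the following sets, which depend only on two integers.

\begin{defi}
A sequence $(s^k)_{k\ge0}$ in $\R^m$ is \emph{$h$-stationary} if $t(s^{k+h},s^{l+h})=t(s^k,s^l)$ for all $k,l$. We let $\Per(h,m)$ be the set of least periods, modulo $\R\ones$, of the periodic $h$-stationary sequences in $\R^m$.
\end{defi}

\begin{thm}\label{main}
Let $A$ be power bounded, with critical classes $C_1,\dots,C_\nu$. Let $h_j$ be the index of imprimitivity of $A_{C_jC_j}$, let $m_j=\min_{i\in C_j}n_i$, and let $I\subset[d]$ consist of one arbitrary index from each critical class. For $F\in\Hd$ with homogeneity matrix $A$, the following are equivalent:
\begin{enumerate}[(a)]
\item $F$ has a positive eigenvector.
\item Some power sequence has an accumulation point in $\Sp$.
\item Along some power sequence, the entries of the blocks $\bx_i^k$, $i\in I$, are bounded away from zero.
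\item Every power sequence converges to a periodic orbit.
\end{enumerate}
In that case an eigenvector in $\Sp$ is determined by its blocks in $I$, and the periods in (d) belong to
\begin{equation}\label{set}
\big\{\lcm(P_1,\dots,P_\nu)\ :\ P_j\in\Per(h_j,m_j)\big\}.
\end{equation}
Conversely, every number in \eqref{set} is the least period of a power sequence of some $F\in\Hd$ with homogeneity matrix $A$.
\end{thm}

If $\rho(A)<1$, then $I$ is empty and \eqref{set} is $\{1\}$. So the theorem gives a unique eigenvector in $\Sp$, which attracts all power sequences; this is the contraction principle of \cite{GTH}. The case of a primitive Jacobian is recovered in Remark \ref{prim}. We shall see in Theorem \ref{periods} that $\Per(1,m)=\{1,\dots,N_m\}$. Thus \eqref{set} is explicit whenever all $h_j$ equal one, and in particular we have the following.

\begin{cor}
Let $A$ be primitive with $\rho(A)=1$, and let $m=\min_in_i$. If $F\in\Hd$ has homogeneity matrix $A$ and a positive eigenvector, then every power sequence converges to a periodic orbit of period at most $N_m$. For each such $A$, all the periods $1,\dots,N_m$ occur.
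\end{cor}

We prove Theorem \ref{main} after a lemma which compares the blocks of a critical class.

\subsection{Rigidity of recurrent pairs}
Call $(\bx,\by)\in\K_{++}\times\K_{++}$ a \emph{recurrent pair} if $F^{k_j}(\bx)\to\bx$ and $F^{k_j}(\by)\to\by$ along one sequence $k_j\to\infty$. Then $(F(\bx),F(\by))$ is a recurrent pair too.

\begin{lem}\label{rigid}
Let $A$ be power bounded, let $C$ be a critical class, and let $(\bx,\by)$ be a recurrent pair. With the notation of {\rm(M3)}, there are real numbers $\theta_r$, $r\in\Z_h$, such that
\[
\tau_C\big(F^k(\bx),F^k(\by)\big)=\sum_{r\in\Z_h}\theta_r\,\bc^{r+k}\qquad\text{for all }k\ge0.
\]
\end{lem}
\begin{proof}
Let $D$ be the set of indices from which no path, of length zero or more, leads to a critical class. No arc leaves $D$, so \eqref{lip} and (M2) give
\[
\bar\mu_D(F^k(\bx),F^k(\by))\le A_{DD}^k\,\bar\mu_D(\bx,\by)\to0 .
\]
By recurrence $\bx$ and $\by$ agree on the blocks in $D$, and then so do all their iterates.

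By (M1), every arc leaving $C$ ends in $D$. Hence $\bw^k=\tau_C(F^k(\bx),F^k(\by))$ satisfies $\bw^{k+1}\le B\bw^k$. The sequence $\bb^\top\bw^k$ is therefore nonincreasing. It accumulates at $\bb^\top\bw^0$, so it is constant. Since $\bb$ is positive, this forces $\bw^{k+1}=B\bw^k$ for all $k$. Thus $\bw^0=\lim_jB^{k_j}\bw^0$, where we may assume that all $k_j$ are congruent modulo $h$. By (M3), $\bw^0=\sum_r\theta_r\bc^r$ for some $\theta_r$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{(a) implies (d), with period in \eqref{set}.} Dividing each $F_i$ by $\lambda_i$ does not change the power sequences, so let $F(\bu)=\bu$. Let $\bx^0\in\Sp$. By \eqref{lip}, $\bar\mu(F^k(\bx^0),\bu)$ is bounded. Hence $F^{k_j}(\bx^0)\to\bx\in\K_{++}$ along a sequence with $k_{j+1}-k_j\to\infty$. As
\[
\bar\mu\big(F^{k_{j+1}-k_j}(\bx),F^{k_{j+1}}(\bx^0)\big)\le A^{k_{j+1}-k_j}\,\bar\mu\big(\bx,F^{k_j}(\bx^0)\big)\to0,
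\]
we have $F^{k_{j+1}-k_j}(\bx)\to\bx$. So all pairs $(F^k(\bx),F^l(\bx))$ are recurrent.

Fix a critical class $C$ and an index $i\in C$ for which $n_i=m$ is smallest. Arrange that $i\in C^0$, and put $s^k=c_i^{-1}\ln F_i^k(\bx)\in\R^m$. By Lemma \ref{rigid}, the bounded sequence $(s^k)$ is $h$-stationary, and
\begin{equation}\label{allblocks}
\tau_C\big(F^k(\bx),F^l(\bx)\big)=\sum_{r=0}^{h-1}t\big(s^{k+h-r},s^{l+h-r}\big)\,\bc^r .
\end{equation}
By stationarity, $s^k=s^l$ implies $s^{k+h}=s^{l+h}$. Lemma \ref{ext}, with $d=1$ and $A=1$, extends $\exp s^k\mapsto\exp s^{k+h}$ to a continuous order-preserving homogeneous mapping of $\R^m_+$. Every bounded orbit of such a mapping converges to a periodic orbit (\cite{Wel}, \cite[Theorem 2.1]{AGLN}). So for each $r$ there is $p\ge1$ with $\|s^{r+h(k+p)}-s^{r+hk}\|_\infty\to0$. By stationarity this distance does not depend on $k$, so it is zero. Hence $(s^k)$ is periodic.

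Let $P_C\in\Per(h,m)$ be its least period modulo $\R\ones$. By \eqref{allblocks}, $\mu_C(F^{k+P}(\bx),F^k(\bx))$ vanishes for all $k$ if and only if $P_C$ divides $P$. Now let $P$ be the least common multiple of the $P_C$, and let $T$ be the set of indices outside the critical classes. The vectors $\bw^k=\mu(F^{k+P}(\bx),F^k(\bx))$ vanish outside $T$, so $\bw_T^{k+1}\le A_{TT}\bw^k_T$. They tend to zero by (M2), and recurrence gives $\bw^0=0$. The normalized orbit of $\bx$ therefore has least period $P$. Finally, we may assume that all $k_j$ are congruent modulo $P$. For $k\ge k_j$ we then have
\[
\mu\big(F^k(\bx^0),F^{k-k_1}(\bx)\big)=\mu\big(F^k(\bx^0),F^{k-k_j}(\bx)\big)\le A^{k-k_j}\mu\big(F^{k_j}(\bx^0),\bx\big).
\]
The right-hand side is small, uniformly in $k$, when $j$ is large. This proves (d).

\emph{The other implications.} Clearly (d) implies (b). The logarithm identifies $\Sp$ with the vector space $\prod_i\R^{n_i}/\R\ones$. On this space the distance
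\[
\Delta(\bx,\by)=\sup_{k\ge0}\|A^k\mu(\bx,\by)\|_\infty
\]
comes from a norm, and by \eqref{lip} the normalized mapping is nonexpansive for it. (This renorming is classical; see \cite{CK}, which also treats fixed points of matrix-Lipschitz mappings on invariant convex sets.) By Ca\l ka's theorem \cite{Cal}, an orbit of a nonexpansive mapping of a finite-dimensional normed space is bounded as soon as it has a bounded subsequence. So (b) implies (c).

Assume (c). The vectors $\bw^k=\mu(\bx^k,\bx^0)$ satisfy $\bw^{k+1}\le A\bw^k+\bw^1$, and $\bw^k_I$ is bounded. By (M2) with $J=[d]\setminus I$, the whole sequence $\bw^k$ is bounded. For large $R$, the set $\{\by:\limsup_k\Delta(\by,\bx^k)\le R\}$ is thus nonempty, compact, convex in the logarithmic coordinates, and invariant. Brouwer's theorem gives (a).

If $\bu,\bv\in\Sp$ are eigenvectors, then $\mu(\bu,\bv)\le A\mu(\bu,\bv)$. If in addition $\mu_I(\bu,\bv)=0$, then (M2) gives $\bu=\bv$.

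\emph{Every number in \eqref{set} occurs.} For a critical class $C=C_j$, take a periodic $h_j$-stationary sequence in $\R^{m_j}$ with least period $P_j$ modulo $\R\ones$, and extend it periodically to $k\in\Z$. Embed $\R^{m_j}$ in each $\R^{n_i}$, $i\in C$, by repeating the last coordinate; this preserves $t$. Put $\bz^k_i=\exp(c_is^{k-r})$ for $i\in C^r$ and $0\le r<h_j$. Then
\[
\tau(\bz^k,\bz^l)=\sum_rt(s^{k-r},s^{l-r})\,\bc^r ,
\]
and stationarity gives $\tau(\bz^{k+1},\bz^{l+1})=A_{CC}\,\tau(\bz^k,\bz^l)$. In particular $\bz^k\mapsto\bz^{k+1}$ is well defined. Lemma \ref{ext} extends it to a mapping $G^C$ of the blocks in $C$ with homogeneity matrix $A_{CC}$. Define
\[
F_i(\bx)=\Big(\prod_{l\notin C}\|\bx_l\|^{A_{il}}\Big)G^C_i(\bx_C)\quad(i\in C),\qquad
F_i(\bx)=\Big(\prod_{l=1}^d\|\bx_l\|^{A_{il}}\Big)\ones\quad(i\in T).
\]
Then $F\in\Hd$ has homogeneity matrix $A$. The power sequence that starts from the normalized vectors $\bz^0$ on the critical classes, and from the normalized vector $\ones$ elsewhere, has least period $\lcm(P_1,\dots,P_\nu)$.
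\end{proof}

\begin{rmq}\label{prim}
Let $A$ be irreducible with $\rho(A)=1$, and let $F$ be differentiable at an eigenvector $\bu\in\Sp$. Suppose that for some $k$ the rows of $DF(\bu)^k$ in a single block $i$ are positive. These assumptions hold in the nonexpansive case of \cite[Theorem 7.1]{GTH}, and they already imply that all power sequences converge to $\bu$.

Indeed, let $F(\bu)=\bu$ and take $\bx$ as in the proof above. The pair $(\bu,\bx)$ is recurrent. Put $\by=\M(\bu/\bx)\otimes\bx\ge\bu$. Lemma \ref{rigid} gives $F^k(\by)=\M(\bu/F^k(\bx))\otimes F^k(\bx)$, so $F^k_i(\by)$ and $\bu_i$ agree in some coordinate. If $\by\ne\bu$, then for small $\varepsilon>0$ the vector $F_i^k(\by)\ge F^k_i(\bu+\varepsilon(\by-\bu))$ exceeds $\bu_i$ in every coordinate. Hence $\by=\bu$.
\end{rmq}

\section{Sharp bounds on the periods}\label{sec:per}
We now estimate $\Pi(h,m)=\max\Per(h,m)$. By Theorem \ref{main}, this is the largest period that occurs for any given irreducible $A$ with $\rho(A)=1$ and index of imprimitivity $h$, when $\min_in_i=m$. Part (1) below is the theorem of Lemmens and Scheutzow \cite{LS} together with the known antichain examples \cite{Gun}. Parts (2) and (3) treat the imprimitive case.

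\begin{thm}\label{periods}
Let $m\ge2$.
\begin{enumerate}[(1)]
\item $\Per(1,m)=\{1,\dots,N_m\}$.
\item For $h\ge2$ we have
\begin{equation}\label{upper}
\Pi(h,m)\le h\,N_m\,N_{m-2}\,\lfloor N_m/2\rfloor^{h-2},
\end{equation}
with equality for $m=2,3$. For fixed $h\ge2$ and $m\to\infty$, both sides of \eqref{upper} are
\[
\big(1+O(1/m)\big)\,h\,(N_m/2)^h .
\]
\item As $m\to\infty$, uniformly in $h\ge1$,
\[
\ln\big(\Pi(h,m)/h\big)=(1+o(1))\min\{h\ln N_m,\ N_m/4\}.
\]
\end{enumerate}
\end{thm}

We do not determine the exact value of $\Pi(h,m)$ when $h\ge2$ and $m\ge4$. The proof is given in Subsection \ref{sub:proof}. It uses the relations $N_{m-1}/N_m=\lceil m/2\rceil/m$ and $2N_{m-2}\le N_m\le4N_{m-2}$, and the following form of Bollob\'as's inequality \cite{Bol}.
\begin{enumerate}
\item[(B)] For each $z$ in a finite set $Z'$, let $U(z)$ and $W(z)$ be disjoint sets with $|U(z)|+|W(z)|\le k$. If $U(z)\cap W(z')\ne\emptyset$ whenever $z\ne z'$, then $|Z'|\le N_k$.
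\end{enumerate}

\subsection{One cycle}
Let $\sigma$ be a permutation of a finite subset of $\R^m$ such that $t(\sigma x,\sigma y)=t(x,y)$ for all $x,y$. Distinct points $x=\sigma^ax'$ and $x'$ of one cycle satisfy $t(x,x')>0$. Otherwise we would have $x'\ge\sigma^ax'\ge\sigma^{2a}x'\ge\dots\ge x'$.

Call $i\in[m]$ \emph{tight} for $(x,y)$ if $x_i-y_i=t(x,y)$, and write $x\succ_iy$ if moreover $x\ne y$. If $i$ is tight for all consecutive pairs of $z^0,\dots,z^k$, the triangle inequality gives
\begin{equation}\label{chain}
t(z^0,z^k)=t(z^0,z^1)+\dots+t(z^{k-1},z^k),
\end{equation}
and $i$ is tight for $(z^0,z^k)$. Conversely, if \eqref{chain} holds, every coordinate that is tight for $(z^0,z^k)$ is tight for all consecutive pairs. Since $\sigma$ preserves \eqref{chain}, \emph{chains can be shifted}: if $z^0\succ_i\dots\succ_iz^k$, then for each $a$ there is $j$ with $\sigma^az^0\succ_j\dots\succ_j\sigma^az^k$.

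A point $x$ is \emph{$i$-maximal} if no $z$ in its own cycle has $z\succ_ix$, and \emph{$i$-minimal} if no $z$ in its own cycle has $x\succ_iz$. The reflection $z\mapsto-z$ reverses all relations $\succ_i$. The next lemma is the core of the argument of \cite{LS}; we prove it in the form that we need.

\begin{lem}\label{one}
Let $x\ne x'$ lie in the same cycle. There is $i$ such that $x\succ_ix'$ and $x$ is $i$-maximal, and there is $j$ such that $x\succ_jx'$ and $x'$ is $j$-minimal. A cycle on which $k$ coordinates are constant has length at most $N_{m-k}$.
\end{lem}
\begin{proof}
The number $\varphi(a)=t(\sigma^az,z)$ is the same for all $z$ in the cycle, and $\varphi$ is subadditive. Let $x=\sigma^ax'$. Among the integers $b$ with $\varphi(a+b)=\varphi(a)+\varphi(b)$, which include $0$, choose one with $\varphi(a+b)$ largest. Let $i$ be tight for $(x,\sigma^{-b}x')$. Then $x\succ_ix'$ by \eqref{chain}. If $\sigma^cx\succ_ix$, then $\varphi(c)>0$ and
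\[
\varphi(a+b+c)=\varphi(a)+\varphi(b)+\varphi(c)\ge\varphi(a)+\varphi(b+c)\ge\varphi(a+b+c),
\]
so $b+c$ contradicts the choice of $b$. Thus $x$ is $i$-maximal. Reflection gives $j$.

For the last claim, let $U(z)$ be the set of $i$ for which $z$ is not $i$-minimal, and let $W(z)$ consist of the remaining nonconstant coordinates. Then apply (B).
\end{proof}

\subsection{Two cycles}
Let $X$ and $Y$ be cycles of lengths $p\ne q$, and put $e=\gcd(p,q)$, $p'=p/e$ and $q'=q/e$. The letters $x$ and $y$ will denote points of $X$ and $Y$, respectively. No coordinate is tight for both $(x,y)$ and $(y,x)$. Otherwise $x-y=\alpha\ones$ for some $\alpha$, hence $\sigma^ax-\sigma^ay=\alpha\ones$ for all $a$, and $p=q$.

The cycles of $\sigma^e$ in $X$ and $Y$ will be called \emph{cells}. Label them $X_a$ and $Y_a$, $a\in\Z_e$, so that $\sigma$ increases the label by one. The \emph{offset} of $(x,y)\in X_a\times Y_{a+b}$ is $b$. By the Chinese remainder theorem, two pairs with the same offset differ by a power of $\sigma$. Therefore $t(x,y)$ and $t(y,x)$ depend only on the offset. We write $t(y,x)=\psi(b)$.

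Call a point \emph{$i$-high} if its $i$th coordinate is largest in its cell, and \emph{$i$-low} if it is smallest. Since $t$ is constant between a cell of one cycle and a cell of the other, we have:
\begin{equation}\label{highlow}
\text{if $z\succ_iz'$ and $z,z'$ lie in different cycles, then $z$ is $i$-high and $z'$ is $i$-low.}
\end{equation}

\begin{lem}\label{two}
If $p'>N_{m-2}$ and $q'>N_{m-2}$, then $p+q'\le N_m$ or $p'+q\le N_m$.
\end{lem}
\begin{proof}
By Lemma \ref{one} applied to $\sigma^e$, each cell has at most one constant coordinate. Also $ep'\le N_m<4p'$, so $e\le3$.

\emph{Step 1: there is no chain $x\succ_iy\succ_ix'$, and likewise no chain $y\succ_ix\succ_iy'$.} Suppose that there is one of the first kind. Then $x'=\sigma^cx\ne x$. Shifting gives coordinates $i_k$ with
\[
\sigma^kx\succ_{i_k}\sigma^ky\succ_{i_k}\sigma^{k+c}x .
\]
By \eqref{highlow}, $i_k$ is constant on the cell of $\sigma^ky$. So $i_k$ depends only on $k$ modulo $e$. Letting $k$ run through a residue class, we see that all points of the cell of $\sigma^kx$ are $i_k$-high, and that all points of the cell of $\sigma^{k+c}x$ are $i_k$-low. Thus both $i_k$ and $i_{k+c}$ are constant coordinates of the latter cell, and $i_{k+c}=i_k$. But then coordinate $i_0$ decreases strictly along the periodic sequence $x,\sigma^cx,\sigma^{2c}x,\dots$, which is impossible.

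\emph{Step 2: an antichain.} Define four subsets of $\Z_e$. Each consists of the offsets of the pairs $(x,y)$ that occur, for some $i$, in a chain of the indicated form:
\begin{align*}
L_X&:\ y\succ_ix\succ_ix', & H_X&:\ x'\succ_ix\succ_iy,\\
L_Y&:\ x\succ_iy\succ_iy', & H_Y&:\ y'\succ_iy\succ_ix .
\end{align*}
Suppose that $L_X=H_X=\emptyset$. For $z\in Z'=X\cup Y_0$, let $S(z)$ be the set of $i$ such that $z\succ_iz''$ for some $z''\in Z'$. Given $z\ne z'$ in $Z'$, we find $i\in S(z)\setminus S(z')$ as follows.
\begin{itemize}
\item If $z,z'\in X$, choose $i$ with $z\succ_iz'$ such that $z'$ is $i$-minimal, and use $H_X=\emptyset$.
\item If $z,z'\in Y_0$, make the same choice for the cycle $Y_0$ of $\sigma^e$. As $z'$ is not $i$-high, \eqref{highlow} excludes $z'\succ_ix$.
\item If $z\in Y_0$ and $z'\in X$, any tight $i$ will do, by Step 1 and $L_X=\emptyset$.
\item If $z\in X$ and $z'\in Y_0$, any tight $i$ will do, by Step 1 and because $z'$ is $i$-low.
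\end{itemize}
So the sets $S(z)$ form an antichain of size $p+q'$, and Sperner's theorem gives $p+q'\le N_m$. In the same way, $L_Y=H_Y=\emptyset$ gives $p'+q\le N_m$. From now on we assume that $L_X\cup H_X$ and $L_Y\cup H_Y$ are both nonempty, and we derive a contradiction.

\emph{Step 3: if $E_X\in\{L_X,H_X\}$ and $E_Y\in\{L_Y,H_Y\}$ are nonempty, then $E_X\cup E_Y=\Z_e$.} Otherwise take $b\notin E_X\cup E_Y$, and let $Z'=X_0\cup Y_b$. For $z\in Z'$, start with
\[
U(z)=\{i: z\succ_iz'\text{ for some }z'\in Z'\},\qquad W(z)=\{i: z'\succ_iz\text{ for some }z'\in Z'\}.
\]
If the set chosen for the cycle of $z$ is $L$, delete from $W(z)$ all $i$ for which $z$ is not $i$-minimal. If it is $H$, delete from $U(z)$ all $i$ for which $z$ is not $i$-maximal. We still have $U(z)\cap W(z')\ne\emptyset$ for $z\ne z'$. For points of the same cycle this is Lemma \ref{one}. For points of different cycles, a tight coordinate is not deleted, because $b\notin E_X\cup E_Y$.

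We claim that $U(z)$ and $W(z)$ are disjoint and that their union omits a coordinate. By reflection and by exchanging $X$ and $Y$, it suffices to treat $z=x\in X_0$ and $E_X=L_X$. If $i\in U(x)\cap W(x)$, then $x$ is $i$-minimal, so $x\succ_iy$ for some $y$, and $x$ is $i$-high. A point $z'\in Z'$ with $z'\succ_ix$ then cannot lie in $X_0$, and by Step 1 it cannot lie in $Y$. So the two sets are disjoint.

Call $i$ \emph{spare} for $x$ if $y\succ_ix\succ_ix'$ for some $y\in Y$ and $x'\in X$. Since $L_X\ne\emptyset$ and chains can be shifted, every $x$ has a spare coordinate $i$. It is not in $W(x)$, because $x$ is not $i$-minimal. It is not in $U(x)$, by Step 1 and because $x$ is $i$-low. This proves the claim. Now (B) gives $p'+q'\le N_{m-1}\le2N_{m-2}$, contrary to the assumption of the lemma.

The same construction with $Z'=X_0$ shows that it is impossible for every $x$ to have two spare coordinates, since (B) would give $p'\le N_{m-2}$.

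\emph{Step 4: conclusion.} By \eqref{chain}, an offset in $L_X\cup H_Y$ does not maximize $\psi$. So $L_X\cup H_Y\ne\Z_e$, and symmetrically $H_X\cup L_Y\ne\Z_e$. After a reflection we may assume that $L_X\ne\emptyset$. Step 3 then gives in turn
\[
H_Y=\emptyset,\qquad L_Y\ne\emptyset,\qquad H_X=\emptyset,\qquad L_X\cup L_Y=\Z_e .
\]
For $c\in\Z_e\setminus\{0\}$, let $u(c)$ and $v(c)$ be the minima of $t(\sigma^kx,x)$ and $t(\sigma^ky,y)$ over $k\equiv c\pmod e$. Consider a chain $y\succ_ix\succ_ix'$ with $x=\sigma^kx'$, and call the residue $c$ of $k$ its \emph{step}. It is nonzero because $x$ is $i$-low. Choose $l\equiv c$ with $t(\sigma^ly,y)=v(c)$. Since $\sigma^lx'$ and $x$ lie in the same cell,
\[
t(y,x)+u(c)\le t(y,x')=t(\sigma^ly,x)\le v(c)+t(y,x).
\]
The last inequality is strict, because $H_Y=\emptyset$. Hence $u(c)<v(c)$. Symmetrically, the step $c'$ of any chain $x\succ_iy\succ_iy'$ satisfies $v(c')<u(c')$. It follows that $e=3$, that all chains of the first kind have the same step $c$, and that all chains of the second kind have step $-c$.

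One of $L_X$ and $L_Y$ has at least two elements. By symmetry let it be $L_X$, and write these elements as $b$ and $b+c$. With $\varphi(k)=t(\sigma^kx,x)$, there are $k_1\equiv k_2\equiv c\pmod3$ such that
\[
\psi(b+c)=\psi(b)+\varphi(k_1),\qquad\psi(b+2c)=\psi(b+c)+\varphi(k_2).
\]
Take any $x$, choose $y$ so that $(x,y)$ has offset $b$, and put $x'=\sigma^{-k_1}x$ and $x''=\sigma^{-k_2}x'$. Then \eqref{chain} holds for $y,x,x',x''$. So there are $i$ and, by shifting, $j$ with
\[
y\succ_ix\succ_ix'\succ_ix''\qquad\text{and}\qquad\sigma^{k_1}y\succ_j\sigma^{k_1}x\succ_jx\succ_j\sigma^{k_1}x''.
\]
Both $i$ and $j$ are spare for $x$. If $i=j$, the $i$-low point $\sigma^{k_1}x$ has a larger $i$th coordinate than $x''$. This is impossible, as the two points lie in the same cell. Hence every $x$ has two spare coordinates, which was excluded in Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{periods}}\label{sub:proof}
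A periodic $h$-stationary sequence defines a $t$-preserving permutation $\sigma\colon s^k\mapsto s^{k+h}$ of its range. Its period divides $h\lcm(p_1,\dots,p_h)$, where $p_r$ is the length of the cycle through $s^r$. By Lemma \ref{one}, $p_r\le N_m$.

Conversely, suppose that $\sigma$ has $h$ disjoint cycles of lengths $p_1,\dots,p_h$, all of whose points are distinct modulo $\R\ones$. Interlacing them gives an $h$-stationary sequence, so that $h\lcm(p_1,\dots,p_h)\in\Per(h,m)$. Below, $\ones_Q$ denotes the indicator vector of a set $Q$.

\medskip\noindent\emph{Proof of (1).} The upper bound has just been noted. Distinct vectors $\ones_Q$ with $|Q|=\lfloor m/2\rfloor$ have $t=1$ in both directions. So any $p\le N_m$ of them can be permuted cyclically.

\medskip\noindent\emph{Proof of (2).} Any two cycle lengths $p,q$ of $\sigma$ satisfy
\begin{equation}\label{pair}
\lcm(p,q)\le N_mN_{m-2},\qquad\text{and}\qquad\min\{p,q\}\le N_m/2\ \text{ if }\gcd(p,q)=1 .
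\end{equation}
Indeed, $\lcm(p,q)=pq'=p'q$, so \eqref{pair} is clear if $\min\{p',q'\}\le N_{m-2}$. This includes the case $p=q$. Otherwise it follows from Lemma \ref{two}, since $N_m^2/4\le N_mN_{m-2}$.

Order the lengths so that $p_1\ge\dots\ge p_h$. For $r\ge3$, passing from $\lcm(p_1,\dots,p_{r-1})$ to $\lcm(p_1,\dots,p_r)$ multiplies by an integer that is at most $N_m/2$. If $p_r$ is coprime to $p_1$ this follows from \eqref{pair}, and otherwise the factor is at most $p_r/2$. This proves \eqref{upper}. For $m=2,3$ the bound equals $mh$. It is attained by letting $\sigma$ permute the coordinates cyclically and taking the cycles through $(r,0,\dots,0)$, $r\in[h]$.

For the asymptotic lower bound, let $m>h$ and $a=\lfloor(m-h)/2\rfloor$. For $0\le r<h$, consider the family of points
\[
(\ones_Q,-r)\in\R^{m-1}\times\R,\qquad Q\subset[m-1],\quad|Q|=a+r .
\]
Let $x\ne x'$ belong to families $r$ and $r'$. Then $t(x,x')=1$ if $r\ge r'$, and $t(x,x')=r'-r$ if $r<r'$. So every permutation that preserves each family preserves $t$, and all points are distinct modulo $\R\ones$. For fixed $h$, each family has $(1+O(1/m))N_m/2$ points. The numbers $1+j\,h!$, for $h$ consecutive values of $j$, are pairwise coprime. We can therefore choose pairwise coprime cycle lengths within a bounded distance of the size of the smallest family. This gives $\Pi(h,m)\ge(1-O(1/m))\,h\,(N_m/2)^h$. Since $N_{m-2}=(1+O(1/m))N_m/4$, it matches \eqref{upper}.

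\medskip\noindent\emph{Proof of (3).} For $r\in[h]$, consider the family of points $(\ones_Q,r,-r)$ with $Q\subset[m-2]$ and $|Q|=\lfloor m/2\rfloor-1$. Here $t=1$ between distinct points of one family, and $t=|r-r'|$ between families $r\ne r'$. Hence any lengths $p_1,\dots,p_h\le N_{m-2}$ occur together. Take the $h$ largest primes not exceeding $N_{m-2}$. If there are fewer than $h$ such primes, take all of them and let the other lengths be $1$. The prime number theorem gives the lower bound.

For the upper bound, $\lcm(p_1,\dots,p_h)\le N_m^h$ is clear. Next, let $m$ be large, and call a prime $\ell$ \emph{large} if $\ell>N_{m-2}$ and $\ell$ divides some $p_r$. Then $p_r/\ell\le3$, so $\sigma^6$ has a cycle of length $\ell$. Choose one such cycle for each large prime. By Lemma \ref{one} it has at most one constant coordinate. Sort the chosen cycles into $m+1$ groups, according to this coordinate or its absence.

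For a point $x$ of a chosen cycle $X$, let $S(x)$ be the set of $i$ such that $x$ is $i$-maximal in $X$ and $x_i>\min_{z\in X}z_i$. We claim that $S$ is injective on the points of each group. On a single cycle this follows from Lemma \ref{one}. Let $x$ and $y$ lie in different cycles of one group. No coordinate is tight for both $(x,y)$ and $(y,x)$. So one of these pairs, say $(x,y)$, has a tight coordinate $i$ that is constant on neither cycle. The lengths are coprime, so the cells are the whole cycles, and \eqref{highlow} gives $i\in S(x)\setminus S(y)$.

Thus there are at most $(m+1)2^m/N_{m-2}=O(m^{3/2})$ large primes. A prime exceeding $\sqrt{N_m}$ divides each $p_r$ at most once, and every prime power dividing a $p_r$ is at most $N_m$. Therefore
\[
\ln\lcm(p_1,\dots,p_h)\le\sum_{\ell\le N_{m-2}\text{ prime}}\ln\ell+\big(\sqrt{N_m}+O(m^{3/2})\big)\ln N_m=(1+o(1))\frac{N_m}4 ,
\]
uniformly in $h$. This completes the proof.\qed

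\section{Necessity of bounded powers}\label{sec:nec}
The assumption on $A$ in Theorem \ref{main} cannot be relaxed for any matrix. In particular, $\rho(A)\le1$ is not sufficient.

\begin{thm}\label{nec}
Let $A$ be a nonnegative matrix which is not power bounded. Then some $F\in\Hd$ with homogeneity matrix $A$ has a positive eigenvector and a power sequence which stays in a compact subset of $\Sp$ but does not converge to a periodic orbit.
\end{thm}
\begin{proof}
For $\xi\in\R^d$, let $\bz(\xi)\in\K_{++}$ have blocks $\exp(\xi_i,-\xi_i,0,\dots,0)$. Then $\tau(\bz(\xi),\bz(\eta))=|\xi-\eta|$. It suffices to find a self-mapping $\phi$ of a subset of $\R^d$ such that
\begin{equation}\label{phi}
\phi(0)=0,\qquad|\phi(\xi)-\phi(\eta)|\le A|\xi-\eta|,
\end{equation}
and such that some bounded orbit of $\phi$ is not asymptotically periodic. We then apply Lemma \ref{ext} to the images under $\bz$ of this orbit and of $0$.

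Suppose first that $\rho(A)>1$. Take $\bv\ge0$, $\bv\ne0$, with $A\bv=\rho(A)\bv$, and let $\lambda=\min\{\rho(A),2\}$. For $\theta\in[0,1]$ put $f(\theta)=\lambda\min\{\theta,1-\theta\}$ and $\phi(\theta\bv)=f(\theta)\bv$. Then \eqref{phi} holds. For every $\theta^*$ and all $\theta$ close to it, $|f(\theta)-f(\theta^*)|=\lambda|\theta-\theta^*|$. So an orbit of $f$ which converges to a periodic orbit must land on it. Each iterate of $f$ has finitely many fixed points, and $f$ is at most two-to-one. Hence only countably many starting points have asymptotically periodic orbits.

Suppose now that $\rho(A)\le1$. By (M1), a path leads from a critical class $C'$ to another critical class $C$. The Perron vector $\bc$ of $A_{CC}$, extended by zero, satisfies $A\bc\ge\bc$. Let $k\ge1$ be least such that $A^k\bc$ does not vanish on $C'$, and put $\bv=A^{k-1}\bc$. Then $\bv$ vanishes on $C'$, and
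\[
A\bv\ge\bv+a\,\be_i\qquad\text{for some }i\in C'\text{ and }a>0,
\]
where $\be_i$ is the $i$th unit vector. Let $B=A_{C'C'}$, and let $g(\theta)=\frac\theta2\sin(\ln\theta)$, with $g(0)=0$. For $\theta\in[0,1]$ and $\zeta$ supported on $C'$, define
\[
\phi(\theta\bv+\zeta)=\frac\theta{1+\theta}\,\bv+B\zeta+a\,g(\theta)\,\be_i .
\]
Both $g$ and $\theta/(1+\theta)$ are $1$-Lipschitz, and $\bv$ and $\zeta$ have disjoint supports. So \eqref{phi} holds. The orbit of $\bv$ is
\[
\phi^k(\bv)=\frac{\bv}{k+1}+\zeta^k,\qquad\zeta^k=a\sum_{j=1}^kg(1/j)\,B^{k-j}\be_i .
\]
Comparison with an integral gives $\sum_{j\le k}g(1/j)=\frac12\cos(\ln k)+\kappa+o(1)$ for a constant $\kappa$. If $\bb$ is the left Perron vector of $B$, the accumulation points of $\bb^\top\zeta^k$ therefore fill a nondegenerate interval. So the orbit is not asymptotically periodic.

To see that it is bounded, write $\be_i=\bw'+(\bw-B\bw)$ with $B\bw'=\bw'$. This is possible because $1$ is a simple eigenvalue of $B$. The contribution of $\bw'$ to $\zeta^k$ is bounded by the estimate above. That of $\bw-B\bw$ is bounded by summation by parts, since $B$ is power bounded and $\sum_j|g(1/j)-g(1/(j+1))|\le1$.
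\end{proof}

\section{Products of other cones}\label{sec:cones}
For $d=1$, periodicity depends on the cone being polyhedral, as an irrational rotation of a Lorentz cone shows. For $d>1$, one polyhedral factor in each critical class is enough, and no compactness assumption is needed on the other factors.

Let $K_1,\dots,K_d$ be closed normal cones with nonempty interior in real Banach spaces of dimension at least two. Let $\K_{++}$ now be the product of their interiors, and put $\M_i(\bx/\by)=\inf\{\beta>0:\beta\by_i-\bx_i\in K_i\}$. The Thompson metric on the interior of $K_i$ is complete and induces the norm topology \cite{Nus}.

\begin{thm}
Let $F\colon\K_{++}\to\K_{++}$ be order-preserving and satisfy \eqref{homog} for all $\bal\in\R^d_{++}$, with $A$ power bounded. Suppose that each critical class $C_j$ contains an index $i$ for which $K_i$ is a finite-dimensional polyhedral cone with $m_j$ facets. If $F$ has an eigenvector in $\K_{++}$, then every power sequence converges in norm to a periodic orbit whose period belongs to \eqref{set}.
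\end{thm}
\begin{proof}
Inequality \eqref{lip} and Lemma \ref{rigid} hold with the same proofs. As before we may assume that $F(\bu)=\bu$, so that every orbit $(F^k(\bx^0))$ is bounded for $\bar\mu$. We first show that it is relatively compact.

Let $\gamma_i$ be the Kuratowski measure of noncompactness of $\{F_i^k(\bx^0):k\ge0\}$ in the Thompson metric. Given $\varepsilon>0$, partition the orbit into finitely many pieces, each of which has diameter at most $\gamma_i+\varepsilon$ in every block $i$. The images of the pieces cover the orbit, except for $\bx^0$. So \eqref{lip} gives $\gamma\le A(\gamma+\varepsilon\ones)$, and hence $\gamma\le A\gamma$. Now $\gamma_i=0$ for every finite-dimensional block, and (M2) gives $\gamma=0$.

The proof that (a) implies (d) in Theorem \ref{main} now applies with one change. Let $K_i$ be the polyhedral factor of a critical class, with facet functionals $\omega_1,\dots,\omega_m$. Then $\M_i(\bx/\by)=\max_l\omega_l(\bx_i)/\omega_l(\by_i)$, as in \cite{AGLN}, and we take $s^k_l=c_i^{-1}\ln\omega_l(F_i^k(\bx))$ for $l\in[m]$. The resulting convergence in the Hilbert metrics implies convergence in the Thompson metrics after rescaling the blocks. Hence the normalized iterates converge in norm.
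\end{proof}

\end{document}
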